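# Sublinear Symbolic Algorithms for SCC Decomposition and Büchi Objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider symbolic algorithms for reachability, for the decomposition into strongly connected components (scc's), and for Büchi objectives. The best known worst-case bound for these problems is linear in the number $n$ of states, and it is optimal on dense graphs. We show that it is not optimal on graphs of constant out-degree.

First, we give a randomized algorithm for scc's and Büchi objectives that takes $O(D\log^3 n+\log^4 n)$ symbolic steps, where $D$ is the diameter. Second, we solve all three problems in $n^{2/3+o(1)}$ symbolic steps regardless of the diameter, storing $n^{o(1)}$ sets. Both results also hold for the qualitative analysis of Markov chains. Third, we prove that $\Omega(\min\{D,\sqrt n\}/\log n)$ steps are necessary, and that Markov decision processes (MDPs) need $\Omega(\sqrt n/\log n)$ steps even at logarithmic diameter. This separates graphs from MDPs exponentially.

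## 1 Introduction

**Symbolic algorithms.** The state spaces met in verification are usually too large to enumerate. A symbolic algorithm handles whole sets of states, and learns about the transitions only by taking the predecessors or successors of a set. Its cost is the number of operations on sets, called symbolic steps. Since $n$ is exponential in the number of variables of the system, even a linear number of steps can be prohibitive.

**Reachability, scc's and Büchi objectives.** Safety properties are checked by reachability, and liveness properties by deciding a Büchi objective. The scc decomposition underlies both the latter and the qualitative analysis of Markov chains and MDPs. Breadth-first search solves reachability in $O(D)$ steps, and $D$ is often tiny compared with $n$. This raises two questions. Can liveness be checked in about $D$ steps as well? When $D$ is large, are linearly many steps needed?

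**Previous results.** Bloem, Gabow and Somenzi [3] compute the scc's in $O(n\log n)$ steps, and Gentilini, Piazza and Policriti [12] in $O(n)$ steps. Chatterjee, Henzinger, Joglekar and Shah [7] lower the constant from $5n$ to $4n$. They also solve MDPs with Büchi objectives and $m$ edges in $O(n\sqrt m)$ steps, and they single out constant out-degree as the case relevant in practice. Later work on MDPs [8, 6] reached $\widetilde O(n^{1.5})$ steps. Larsen et al. [17] obtain $O(n)$ steps for scc's with $O(\log n)$ stored sets.

Chatterjee, Dvořák, Henzinger and Loitzenbauer [5] prove that reachability needs $\Omega(D)$ steps. They also prove that scc's and Büchi objectives need $\Omega(n)$ steps, even for constant diameter and randomized algorithms. This appears to settle both questions. However, their graphs have out-degree $\Theta(n)$. To our knowledge, no sublinear worst-case bound was known for out-degree two. Iterative squaring [4] and the liveness-to-safety translation [1] compute with sets of *pairs* of states, and lie outside this model.

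**Our contribution.** Let $\Delta$ bound the out-degree. The in-degree is unrestricted.

1. We compute the scc decomposition, and the winning set of a Büchi objective, in $O(\Delta(D+1)\log^3 n+\log^4 n)$ steps with $O(\Delta\log n)$ sets (Theorem 1). For constant out-degree and polylogarithmic diameter, this is an exponential improvement over the linear bound.
2. We solve the same problems, and reachability, in $(\Delta n)^{2/3}n^{o(1)}$ steps (Theorem 2). Thus reachability can be computed in polynomially fewer steps than the length of the paths involved. We derive bounds for Markov chains and for MDPs with few random states (Corollaries 1 and 2).
3. We prove a lower bound of $\Omega(\min\{D,\sqrt n\}/\log n)$ steps for out-degree one. So for constant out-degree and $D\le\sqrt n$, the first result is optimal up to polylogarithmic factors. For MDPs we show that no bound polynomial in $\Delta$, $D$ and $\log n$ exists (Theorem 3).

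Our algorithms are randomized, and for constant out-degree they can be made error-free. They use the state variables of the encoding as sets. We count every step, including Boolean operations.

**Origin of the techniques.** Finding scc's from random pivots is due to Fleischer, Hendrickson and Pınar [11]. Schudy [18] and Blelloch et al. [2] showed that polylogarithmically many rounds of searches suffice. Section 5 adapts the shortcut construction and analysis of Jambulapati, Liu and Sidford [14], which builds on Fineman [10]. Isolating an element by hashing is classical [16, 19]. The lower bounds combine the use of set disjointness in [5] with the moving-cut argument of Das Sarma et al. [9].

These parallel algorithms, and distributed ones such as [13], delete and insert individual edges or let each vertex index a private memory. A symbolic algorithm can do neither directly. We show how to delete edges using sets of states only. We then show how to use inserted edges at a cost proportional to the number of pivots, and we truncate the recursion of [14] so that this number is sublinear.

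## 2 Definitions

**Graphs and objectives.** Let $G=(S,E)$ be a directed graph with $n$ states and out-degree at most $\Delta$, where $1\le\Delta\le n$. Its *diameter* $D=D(G)$ is the largest finite distance between two states. An *scc* is a maximal set of mutually reachable states. For a target set $T$, the *Büchi winning set* consists of the states that have an infinite path visiting $T$ infinitely often.

**MDPs and Markov chains.** In an MDP, each state is either a player-1 state, where the player picks a successor, or a random state, where every successor has positive probability. A Markov chain has only random states. A state is *almost-sure winning* if some strategy visits $T$ infinitely often with probability 1.

We use the following standard characterization (see the proof of Lemma 1 in [7]). The almost-sure winning set is the largest set $W$ such that:

- every random state of $W$ has all its successors in $W$, and
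- every state of $W$ has a path inside $W$ that visits $T$ infinitely often.

**Symbolic encoding.** States are bit strings: $S\subseteq\{0,1\}^b$ with $b=\lceil\log_2 n\rceil$. An algorithm is given $n$, $\Delta$, the set $S$, the target set, the set of random states, and the sets
$$B_i=\{s\in S\mid s_i=1\},\qquad 1\le i\le b.$$
In a BDD package, the $B_i$ are just the variables. The lower bounds of [5] remain valid when these sets are given, since they charge nothing for sets that are independent of the edges.

**Symbolic step.** A step is a union, intersection, difference or emptiness test, or one of the operations
$$\mathsf{Pre}(X)=\{u\mid\exists v\in X:(u,v)\in E\},\qquad \mathsf{Post}(X)=\{v\mid\exists u\in X:(u,v)\in E\}.$$
In the lower bounds we also allow one step to return the size or the smallest element of a set. With the $B_i$, it takes $O(b)$ steps to build a singleton from its code, or to read the code of an element of a nonempty set.

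**Output of the scc decomposition.** Listing the scc's would cost one step for each of them. We instead output a *labeling* $\Lambda_1,\dots,\Lambda_b$: the memberships of a state in these sets spell the code of a fixed representative of its scc. Any one scc can then be extracted in $O(b)$ steps.

**Randomness.** "With high probability" (w.h.p.) means with probability $1-n^{-c}$, for any constant $c$ fixed in advance. We assume that $n$ is large.

Let $\mathsf{Rand}(j)$ be the set of states that a uniformly random affine map $\mathbb F_2^b\to\mathbb F_2^j$ sends to zero. It is built from the $B_i$ in $O(jb)$ steps. Each state belongs to it with probability $2^{-j}$, pairwise independently. Hence, if $x\in U$ and $2^j\ge2|U|$, then
$$\Pr[\mathsf{Rand}(j)\cap U=\{x\}]\ \ge\ 2^{-j}(1-|U|2^{-j})\ \ge\ 2^{-j-1}.\tag{1}$$

We use the Chernoff bound in the following form. A sum of independent indicators with mean $\mu$ is at least $t$ with probability at most $2^{-t}$, whenever $t\ge6\mu$.

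## 3 Symbolic Search with Deleted and Inserted Edges

Our algorithms work on auxiliary graphs with state set $S$, through three operations.

- $\mathsf{Fwd}(X,t)$ returns the states at distance at most $t$ from $X$.
- $\mathsf{Bwd}(X,t)$ returns the states at distance at most $t$ to $X$.
- $\mathsf{Cut}(Y)$ deletes all edges between $Y$ and $S\setminus Y$, in both directions.

Searches proceed layer by layer and stop when a layer is empty. We omit $t$ when it is unbounded.

**Channels.** A *channel* is a pair of sets $(Q,C)$ such that every state of $Q$ has exactly one successor in $C$. It *covers* the edges of $G$ from $Q$ to $C$.

**Lemma 1.** *In $O(\Delta\log^3 n)$ steps one can compute $M=O(\Delta\log n)$ channels that w.h.p. cover all edges.*

*Proof.* Let $C=\mathsf{Rand}(j)$ with $2\Delta\le2^j<4\Delta$, and let
$$Q=\mathsf{Pre}(C)\setminus\bigcup_{i=1}^b\bigl(\mathsf{Pre}(C\cap B_i)\cap\mathsf{Pre}(C\setminus B_i)\bigr).$$
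Two distinct states differ in some bit. So $Q$ is exactly the set of states with one successor in $C$. This takes $O(\log^2 n)$ steps.

By (1), a given edge is covered with probability at least $1/(8\Delta)$. Take $M$ independent repetitions and a union bound over the edges. ∎

From now on we assume that the channels $(Q_j,C_j)$ cover all edges.

**Tables.** A *table* is a partial function $f$ from $S$ to a set $Z\subseteq S$ of *pivots*. It is stored as $b+2$ sets: its domain, the set $Z$, and one set for each bit of $f(s)$. A table represents either all edges $(s,f(s))$ or all edges $(f(s),s)$. We can read $f(s)$ for a given $s$, or build $f^{-1}(x)$ for a given $x$, in $O(b)$ steps.

**Lemma 2.** *Let $H$ consist of $G$ and the edges of $\sigma$ tables, each with at most $\eta$ pivots. Every graph obtained from $H$ by cuts can be stored in $O(M+\sigma\log n)$ sets so that*

1. *a cut takes $O(M+\sigma\eta\log n)$ steps, and*
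2. *a search that explores $t$ layers takes $O((M+\sigma)(t+1)+\sigma\eta\log n)$ steps.*

*Proof.* For channel $j$ we store the set $A_j\subseteq Q_j$ of states whose edge into $C_j$ is still present. The predecessors and the successors of a set $X$ along the remaining edges of $G$ are, respectively,
$$\bigcup_j\bigl(A_j\cap\mathsf{Pre}(X\cap C_j)\bigr)\qquad\text{and}\qquad\bigcup_j\bigl(C_j\cap\mathsf{Post}(X\cap A_j)\bigr).$$
To perform $\mathsf{Cut}(Y)$, keep in $A_j$ the states that lie in both or in neither of $Y$ and $\mathsf{Pre}(Y\cap C_j)$.

For a table $f$ we store the remaining part of its domain. It is updated in the same way, using $f^{-1}(Y)$. We build this set by enumerating $Y\cap Z$, in $O(\eta b)$ steps.

Now consider a search with current layer $F$. There are two cases for each table.

- If the search moves from $f(s)$ to $s$, we enumerate the pivots $x\in F$ and collect the sets $f^{-1}(x)$. Each pivot lies in at most one layer.
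- If the search moves from $s$ to $f(s)$, we keep a working copy $A$ of the domain for the whole search. While $F\cap A\ne\emptyset$, we pick $s\in F\cap A$, collect $f(s)$, and remove $f^{-1}(f(s))$ from $A$. Each pivot is collected at most once.

In both cases the table costs $O(1)$ steps per layer and $O(b)$ steps per pivot. ∎

## 4 SCC Decomposition in a Number of Steps Close to the Diameter

We describe the algorithm for any graph $H$ as in Lemma 2. It cuts a copy $H'$ of $H$ until only the edges inside scc's remain. All parts of the graph are processed simultaneously.

**Algorithm 1 (Decompose).**

1. Set $H':=H$. All searches and cuts below act on $H'$.
2. Repeat $\Theta(\log^2 n)$ times:
   - choose $j$ uniformly from $\{1,\dots,b+1\}$ and set $X:=\mathsf{Rand}(j)$;
   - compute $Y_1:=\mathsf{Bwd}(X)$ and $Y_2:=\mathsf{Fwd}(X)$;
   - perform $\mathsf{Cut}(Y_1)$ and $\mathsf{Cut}(Y_2)$.
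3. Set $I:=S$. For $i=1,\dots,b$:
   - compute $Y:=\mathsf{Bwd}(I\setminus B_i)$ and perform $\mathsf{Cut}(Y)$;
   - set $\Lambda_i:=S\setminus Y$ and $I:=I\setminus(Y\cap B_i)$.
4. If $\mathsf{Fwd}(I)=S$, return $\Lambda_1,\dots,\Lambda_b$. Otherwise report failure.

**Correctness and symbolic steps analysis.** Two states are in the same *class* if no set used in a cut so far separates them. Thus $H'$ consists of the edges of $H$ inside classes. The first lemma shows that the cuts do not lengthen the searches.

**Lemma 3.** *At all times, a path of $H$ whose two ends are in one class lies entirely in that class. Hence no scc is ever split, and $D(H')\le D(H)$.*

*Proof.* We use induction on the rounds of steps 2 and 3. Take a path from $u$ through $w$ to $v$, where $u$ and $v$ are in the same class after the round. By induction it is a path of $H'$ before the round.

A set $Y$ returned by $\mathsf{Bwd}$ is closed under predecessors in that graph. So $v\in Y$ implies $w\in Y$, and $u\notin Y$ implies $w\notin Y$. Hence $w$ is on the same side as $u$ and $v$. The case of $\mathsf{Fwd}$ is symmetric. ∎

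**Lemma 4.** *W.h.p., after step 2 every edge of $H'$ lies inside an scc.*

*Proof.* Fix a state $v$ with scc $\Gamma$. In the current graph $H'$, let $\mathcal D$ and $\mathcal A$ be the sets of descendants and ancestors of $v$ outside $\Gamma$. Put
$$\varphi=|\mathcal D|+|\mathcal A|,\qquad U=\mathcal D\cup\mathcal A\cup\Gamma.$$
The value $\varphi$ never increases. We bound its decrease in a round in which $X\cap U=\{x\}$.

- Let $x\in\Gamma$. Then $v\in Y_1\cap Y_2$, while $\mathcal D$ is disjoint from $Y_1$ and $\mathcal A$ is disjoint from $Y_2$. So $\varphi$ drops to zero.
- Let $x\in\mathcal D$. Then $v\in Y_1\setminus Y_2$. A state $w\in\mathcal D$ stays in the class of $v$ only if $w$ reaches $x$ and $x$ does not reach $w$. This holds for at most half of the ordered pairs $(w,x)\in\mathcal D^2$. So the decreases, summed over $x\in\mathcal D$, are at least $|\mathcal D|^2/2$.
- Symmetrically, the decreases summed over $x\in\mathcal A$ are at least $|\mathcal A|^2/2$.

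The sum over all $x\in U$ is therefore at least $|\Gamma|\varphi+\varphi^2/4\ge|U|\varphi/4$.

With probability $1/(b+1)$, the chosen $j$ satisfies $2|U|\le2^j<4|U|$. By (1), each event $X\cap U=\{x\}$ then has probability at least $1/(8|U|)$. So every round decreases $\varphi$ by at least $\varphi/(32(b+1))$ in expectation.

Initially $\varphi\le n$. After $\Theta(\log^2 n)$ rounds, Markov's inequality and a union bound give $\varphi=0$ for all $v$ w.h.p. ∎

**Lemma 5.** *If Algorithm 1 returns a labeling, then the classes are the scc's and the labeling is correct. It returns a labeling w.h.p.*

*Proof.* We claim that after iteration $i$ of step 3:

- every state reaches a state of $I$ in $H'$, and
- the first $i$ bits of each state in $I$ equal its memberships in $\Lambda_1,\dots,\Lambda_i$.

A state of $Y$ reaches $I\setminus B_i$ by a path inside $Y$. The states of $I\setminus B_i$ are kept, and they are the only ones kept in $Y$. A state outside $Y$ reaches only states outside $Y$. The members of $I$ outside $Y$ are kept, and their $i$-th bit is 1. The claim follows by induction.

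Each class lies inside or outside each $\Lambda_i$. So at the end each class contains exactly one state of $I$. The whole class reaches this state, and the label of the class is its code.

The test in step 4 therefore succeeds exactly when every class is strongly connected. In that case the classes are the scc's, by Lemma 3. If the conclusion of Lemma 4 holds, every state is in the scc of the state of $I$ that it reaches, so the test succeeds. ∎

Algorithm 1 performs $O(\log^2 n)$ cuts and searches, and each search explores at most $D(H)+1$ layers. The random sets cost $O(\log^4 n)$ steps in total. Taking $H=G$ and $\sigma=0$ in Lemma 2 gives the first result.

**Theorem 1.** *The scc labeling of a graph with out-degree at most $\Delta$ and diameter $D$ can be computed w.h.p. in $O(\Delta(D+1)\log^3 n+\log^4 n)$ symbolic steps, storing $O(\Delta\log n)$ sets.*

**Remark 1.** The factor $\Delta$ cannot be removed, by the lower bounds of [5] for constant diameter. It does disappear in the richer model of [6], where sets of edges can be stored and combined with products of sets of states. A cut and a restricted $\mathsf{Pre}$ or $\mathsf{Post}$ then take $O(1)$ steps. In that model, Theorem 1 and Theorem 2 below hold for all graphs with $\Delta$ replaced by 1.

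## 5 The Sublinear Algorithm

We now reduce the diameter by inserting *shortcuts*. A shortcut is an edge $(u,v)$ such that $u$ already reaches $v$, so it changes neither reachability nor the scc's. By Lemma 2, the cost of using shortcuts grows with the number of pivots. We show that about $h$ pivots suffice for diameter about $n/\sqrt h$, and then balance the two costs.

### 5.1 One pass

**Parameters.** Assume $\Delta\le\sqrt n$. Let $\lambda=\Theta(\log n)$ be an integer with a sufficiently large constant factor, and put
$$h=(\Delta n)^{2/3},\qquad k=2^{\lceil\sqrt{\log_2 n}\,\rceil},\qquad R=\lfloor\log_k h\rfloor,$$
$$g_r=n/k^r,\qquad p_r=\min\{1,\lambda/g_r\},\qquad K=18\lambda k,\qquad \gamma=7\lambda\sqrt k,$$
$$\beta=\lceil9\gamma^{R+1}g_R\rceil,\qquad \rho=8RK(2\beta+1).$$
Then $g_R\ge1$, $R\le\sqrt{\log_2 n}$ and $k^R>h/k$. Each of $k$, $K$, $\gamma$ and $(7\lambda)^R$ is $n^{o(1)}$. Therefore
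$$\beta\le n^{1+o(1)}/\sqrt h\qquad\text{and}\qquad R\rho\le\beta\, n^{o(1)}.\tag{2}$$

**Algorithm 2 (Pass).** The input is a graph $H$ as in Lemma 2, and the output is a list of tables. Set $H_0:=H$. For each *level* $r=1,\dots,R$:

1. Form a set $Z$ of pivots by including each state independently with probability $p_r$. Independently, choose $\rho_r$ uniformly from $\{(R-r)\rho+1,\dots,(R-r+1)\rho\}$.
2. Repeat $8K\lambda$ times:
   - Set $X:=Z\cap\mathsf{Rand}(\lceil\log_2 2K\rceil)$.
   - For each $i\le b$, compute $\mathsf{Fwd}(X\cap B_i,\rho_r)$ and $\mathsf{Fwd}(X\setminus B_i,\rho_r)$ in $H_{r-1}$.
   - Consider a state $v$ that is found by one of these searches, but by no two with the same $i$. Exactly one $x\in X$ reaches $v$ within $\rho_r$ edges, and the searches spell the code of $x$. Output the table of all these shortcuts $(x,v)$.
   - Do the same with $\mathsf{Bwd}$, and output the table of shortcuts $(v,x)$.
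3. Obtain $H_r$ from $H_{r-1}$ by cutting along the results of all searches of step 2.

Every output edge is a shortcut, whatever the random choices are. The radii $\rho_r$ decrease strictly with $r$. We set $\rho_0=\infty$.

**Notation for the analysis.** At level $r$, write $u\Rightarrow v$ if the distance from $u$ to $v$ in $H_{r-1}$ is at most $\rho_r$. The *signature* of $v$ is the pair of sets
$$\bigl(\{x\in Z\mid v\Rightarrow x\},\ \{x\in Z\mid x\Rightarrow v\}\bigr).$$
Initially all states are *active*. A state becomes and stays inactive once the two sets in its signature intersect. The two *balls* of radius $t$ around $v$ consist of the states at distance at most $t$ from $v$ and to $v$, respectively.

**Lemma 6.** *Fix a set $U$ of states and a relation "beats" on $U$, such that of any two distinct elements at least one beats the other. Suppose both are independent of the pivots of level $r$. Then w.h.p. at most $3g_r$ elements of $U$ are not beaten by a pivot.*

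*Proof.* Let $J$ be the set of elements beaten by at most $g_r$ others. Counting pairs inside $J$ gives $\binom{|J|}2\le g_r|J|$. So $|J|\le2g_r+1\le3g_r$. Any other element is beaten by no pivot with probability at most $(1-p_r)^{g_r}\le e^{-\lambda}$. ∎

**Lemma 7.** *W.h.p. the following hold at every level $r$.*

1. *For each state active before level $r$, each of its balls of radius $(R-r+1)\rho$ in $H_{r-1}$ contains at most $K$ pivots.*
2. *For each such state $v$, the pass outputs $(v,x)$ for all pivots $x$ with $v\Rightarrow x$, and $(x,v)$ for all pivots $x$ with $x\Rightarrow v$. An edge of $H_{r-1}$ at $v$ stays in $H_r$ exactly when its ends have the same signature.*
3. *No edge of $H_r$ joins an active state to an inactive one. For each state active after level $r$, each of its balls of radius $\rho_r$ in $H_r$ has at most $3g_r$ states.*

*Proof.* We use induction on $r$. Item 3 is trivial for $r=0$.

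*Item 1.* The radius is less than $\rho_{r-1}$, so the ball has at most $3g_{r-1}$ states. Its expected number of pivots is at most $3\lambda k=K/6$. Apply the Chernoff bound.

*Item 2.* Let $x$ be a pivot in one of the balls of radius $\rho_r$ around $v$. By item 1 and (1), each set $X$ meets this ball in exactly $\{x\}$ with probability at least $1/(8K)$. So some $X$ does, except with probability $e^{-\lambda}$, and the shortcut is output.

Moreover, any state that agrees with $v$ on the $2b$ corresponding searches also has $x$ in the same part of its signature. Both ends of an edge at $v$ are active before level $r$, so this applies to both of them. Hence ends with different signatures are separated by some search. Ends with equal signatures agree on all searches.

*Item 3.* The first statement follows from item 2, because the signature determines whether a state becomes inactive.

For the second, let $U=\{w\mid v\Rightarrow w\}$. Say that $x$ beats $w$ unless both $w\Rightarrow x$ and $x\not\Rightarrow w$ hold. Of any two distinct elements, at least one beats the other.

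Suppose $v$ stays active, and let $w$ be in its forward ball of radius $\rho_r$ in $H_r$. Then $w\in U$, and $w$ has the signature of $v$. Every pivot $x\in U$ satisfies $v\Rightarrow x$, and hence $x\not\Rightarrow v$. The same two relations therefore hold for $w$, so no pivot beats $w$. Lemma 6 bounds the number of such $w$. The backward ball is symmetric. ∎

The next lemma is the core of the construction.

**Lemma 8.** *Fix a simple path of $H$ with at most $2\beta$ edges. With probability at least $1/2$, after adding the output of one pass to $H$, the distance from the start of the path to its end is at most $\beta$.*

*Proof.* We split the path into *pieces*, level by level. Initially the whole path is one unfinished piece. After level $r$, each unfinished piece will be a path of active states in $H_r$.

For such a piece $P$, let $N_r(P)$ be the set of states at distance at most $\rho_r$ from or to $P$ in $H_r$. Let $\tau_r$ be the number of unfinished pieces, and let $\nu_r$ be the sum of their values $|N_r(P)|$.

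*Excluding boundary effects.* Call level $r$ *bad* if some pivot is at distance exactly $\rho_r$ in $H_{r-1}$ from or to a state of an unfinished piece. The radius is uniform over $\rho$ values and independent of the pivots. By Lemma 7(1), the probability that some level is bad is at most
$$R\cdot(2\beta+1)\cdot2K/\rho=1/4,$$
apart from the failure probability of that lemma. We assume that no level is bad, and that Lemma 7 and the high-probability events below hold. All this has probability at least $1/2$.

*One level.* Let $P=(v_0,\dots,v_q)$ be unfinished before level $r$. Since the level is not bad, for each pivot $x$ the states $v_i$ with $x\Rightarrow v_i$ form a suffix of $P$. Likewise, those with $v_i\Rightarrow x$ form a prefix.

If for some pivot both are nonempty, then $v_0\Rightarrow x\Rightarrow v_q$. Two shortcuts then replace $P$, and we declare $P$ *finished*.

Otherwise, all states of $P$ stay active, and each pivot changes the signature along $P$ at most once. We split $P$ wherever the signature changes. The new pieces are paths of $H_r$, and their signatures are pairwise distinct. Their number is at most $1+|Z\cap N_{r-1}(P)|$, which w.h.p. is at most $1+\lambda+6p_r|N_{r-1}(P)|$. Summing over the pieces gives
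$$\tau_r\le2\lambda\tau_{r-1}+6p_r\nu_{r-1}.\tag{3}$$

*The neighborhoods shrink.* We claim that the new pieces $P'$ obtained from one piece $P$ satisfy
$$\sum_{P'}|N_r(P')|\le6g_r.$$
By symmetry, it suffices to show that at most $3g_r$ pairs $(u,P')$ are such that $u$ reaches $P'$ within $\rho_r$ edges of $H_r$. In such a pair, $u$ has the signature of $P'$. Hence each $u$ occurs in at most one pair.

Let $U=\{u\mid u\Rightarrow v_i\text{ for some }i\}$, and let $a(u)$ be the least such $i$. Order $U$ by $a$, breaking ties by the codes. For $x$ before $u$, say that $u$ beats $x$ if $x\Rightarrow u$, and that $x$ beats $u$ otherwise. This relation does not depend on the pivots. A state beaten by a pivot occurs in no pair, as the two cases show.

- Suppose that the pivot $u$ beats $x$, where $x$ is before $u$. Then $x\Rightarrow u$. Since $u\in U$ and $P$ is not finished, no state $v_i$ satisfies $v_i\Rightarrow u$. So the signature of $x$ differs from that of every new piece.
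- Suppose that the pivot $x$ beats $u$, where $x$ is before $u$. Then $x\not\Rightarrow u$. If $u$ reaches $v_j\in P'$ within $\rho_r$ edges of $H_r$, then $j\ge a(u)\ge a(x)$. Hence $x\Rightarrow v_j$, so $u$ and $P'$ have different signatures, a contradiction.

Lemma 6 now proves the claim. Summing over the pieces gives
$$\nu_r\le6g_r\tau_{r-1}.\tag{4}$$

*Counting.* We have $\tau_0=1$. With the convention $\tau_{-1}=1$, inequality (4) also holds for $r=0$, because $\nu_0\le n=g_0$. Since $p_rg_{r-1}\le\lambda k$, inequalities (3) and (4) give
$$\tau_r\le2\lambda\tau_{r-1}+36\lambda k\,\tau_{r-2}.$$
As $2\lambda\gamma+36\lambda k\le\gamma^2$, induction yields $\tau_r\le\gamma^{r+1}$.

At most $\tau_0+\dots+\tau_{R-1}\le\gamma^{R+1}$ pieces are ever finished. Each is replaced by a walk with at most three states. The pieces that remain unfinished have at most $\nu_R\le6g_R\gamma^R$ states in total. Consecutive pieces are joined by edges of $H$. The resulting walk has at most $3\gamma^{R+1}+6g_R\gamma^R\le\beta$ states. ∎

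### 5.2 The complete algorithm

A *stage* runs $\Theta(\log n)$ independent passes on the current graph, and then adds all their tables to it. The complete algorithm computes the channels, runs $b$ stages starting from $G$, and applies Algorithm 1 to the resulting graph $H$.

**Correctness.** The graph $H$ has the same reachability relation as $G$, so Lemma 5 applies.

**Diameter.** At the start of a stage, fix a shortest path for each pair of states at distance at most $2\beta$. By Lemma 8 and a union bound, w.h.p. all these pairs are at distance at most $\beta$ after the stage. A distance $d$ therefore drops to at most
$$\beta\lceil d/(2\beta)\rceil\le d/2+\beta.$$
After $b$ stages we have $D(H)\le2\beta+1$.

**Symbolic steps analysis.** To form a set $Z$, we draw each of the $2^b<2n$ codes with probability $p_r$ and insert the drawn states one at a time. The expected number of drawn codes is at most $2\lambda h$. So w.h.p. every level draws at most $\eta=12\lambda h$ codes.

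The total number of tables is $\sigma=O(RK\lambda\log^2 n)=n^{o(1)}$. The total number of searches and cuts, including those of Algorithm 1, is also $n^{o(1)}$. By (2) and the bound on $D(H)$, each search explores at most $\beta n^{o(1)}$ layers. Lemma 2 bounds the total number of steps by
$$(\Delta\beta+h)\,n^{o(1)}=\Bigl(\frac{\Delta n}{\sqrt h}+h\Bigr)n^{o(1)}=(\Delta n)^{2/3}n^{o(1)}.$$

**Theorem 2.** *Let $G$ have out-degree at most $\Delta\le\sqrt n$. W.h.p., its scc labeling and the set of states that reach a given set, or are reachable from it, can be computed in $(\Delta n)^{2/3}n^{o(1)}$ symbolic steps, storing $O(\Delta\log n)+n^{o(1)}$ sets.*

**Remark 2.** The only possible cause of a wrong answer is an edge that no channel covers. It can be excluded as follows.

In Lemma 1, use all fibers of a random affine map to $\mathbb F_2^j$ as sets $C$, where $\Delta^2\le2^j<2\Delta^2$. With probability at least $1/2$, a given state has no two successors in one fiber, and then all its edges are covered. The states for which this fails form the union of the sets $\mathsf{Pre}(C)\setminus Q$. So we can draw maps until every state has succeeded once. This gives $O(\Delta^2\log n)$ channels w.h.p.

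For constant $\Delta$, both theorems therefore hold for algorithms that never return a wrong answer.

### 5.3 Büchi objectives

**Corollary 1.** *Within the bounds of Theorem 1, and within those of Theorem 2, one can compute w.h.p.*

1. *the Büchi winning set of a graph, and*
2. *the union of the bottom scc's and the almost-sure winning set of a Markov chain.*

*Proof.* After Algorithm 1, a state lies on a cycle of $G$ exactly when one of its original edges survives in $H'$. These states form the set $\bigcup_jA_j$. The winning set is the set of states that reach $T\cap\bigcup_jA_j$ in $H$.

The states with an edge leaving their scc form the set $\bigcup_j(Q_j\setminus A_j)$. The bottom scc's consist of the states that do not reach this set. A state of a Markov chain is almost-sure winning exactly when every state reachable from it can reach $T$.

Each of these computations needs a constant number of further searches in $H$. ∎

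**Corollary 2.** *Consider an MDP with $n_P$ random states and out-degree at most $\Delta\le\sqrt n$. Its almost-sure winning set can be computed w.h.p. in $(n_P+1)(\Delta n)^{2/3}n^{o(1)}$ symbolic steps.*

*Proof.* Start with $U=S$. Compute the Büchi winning set $W$ of the graph induced by $U$. If no random state of $W$ has a successor outside $W$, return $W$. Otherwise remove all such random states from $W$, call the result $U$, and repeat.

By the characterization in Section 2, the almost-sure winning set is contained in every $U$ and every $W$, and it equals the final $W$. Every iteration except the last removes a random state. ∎

## 6 Lower Bounds

We use the set disjointness theorem [15]. Suppose Alice holds $x\in\{0,1\}^L$ and Bob holds $y\in\{0,1\}^L$. Deciding with bounded error whether $x_p=y_p=1$ for some $p$ requires $\Omega(L)$ bits of communication, even with shared randomness.

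**Column families.** Let $L$ be even. A *column family* is a family of inputs indexed by $(x,y)$ with the following properties.

- All inputs have the same states and the same given sets, and the states are arranged in columns $1,\dots,L$.
- The edges that depend on $x$ lie inside column 1, and those that depend on $y$ lie inside column $L$.
- Call an edge *long* if its ends are at least two columns apart. Each gap between consecutive columns is crossed by $O(\log n)$ long edges.

**Lemma 9.** *Suppose that, on a column family, the correct output restricted to column 1 determines whether $x$ and $y$ intersect. Then every bounded-error symbolic algorithm needs $\Omega(L/\log n)$ steps.*

*Proof.* We may assume that the algorithm takes at most $L/2$ steps. Alice and Bob simulate it with shared coins. They maintain the following invariant: after $j$ uses of $\mathsf{Pre}$ or $\mathsf{Post}$, Alice knows every stored set on columns $1,\dots,L-j$, and Bob knows it on columns $j+1,\dots,L$.

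Boolean operations need no communication. Since $j\le L/2$, Alice knows the left half of every set and Bob knows the right half. So emptiness, size and smallest element each cost $O(\log n)$ bits.

For the next $\mathsf{Pre}(X)$ or $\mathsf{Post}(X)$, Alice must determine the result on columns $1,\dots,L-j-1$. She knows all edges that touch these columns. She lacks the membership in $X$ only of neighbors beyond column $L-j$. These neighbors are ends of long edges crossing one gap, so there are $O(\log n)$ of them. Bob knows their memberships and sends them. The update for Bob is symmetric.

Each step thus costs $O(\log n)$ bits, and at the end Alice knows the answer. ∎

**Theorem 3.** *The following hold for randomized symbolic algorithms with bounded error.*

1. *For $D\ge4$, reachability, scc labeling and the Büchi winning set each need $\Omega(\min\{D,\sqrt n\}/\log n)$ steps on graphs with $n$ states, out-degree one and diameter at most $D$.*
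2. *The almost-sure winning set needs $\Omega(\sqrt n/\log n)$ steps on MDPs with $n$ states, out-degree two and diameter $O(\log n)$.*

*Proof.* *Item 1.* For each $p\le L$, create a *row* consisting of the two paths
$$u_{p,1}\to\dots\to u_{p,L}\qquad\text{and}\qquad w_{p,L}\to\dots\to w_{p,1},$$
where the second index is the column. The state $w_{p,1}$ has an edge to $u_{p,1}$ if $x_p=1$, and a self-loop otherwise. The state $u_{p,L}$ has an edge to $w_{p,L}$ if $y_p=1$, and a self-loop otherwise.

There are $2L^2$ states and no long edges, and the diameter is less than $2L$. Choose $L=\Theta(\min\{D,\sqrt n\})$, and pad column 1 with states that have only a self-loop.

Each of the following is equivalent to $x_p=y_p=1$:

- $w_{p,1}$ reaches the set $\{w_{1,L},\dots,w_{L,L}\}$;
- $u_{p,1}$ and $w_{p,1}$ have the same scc label;
- $u_{p,1}$ is winning for the target set $T=\{u_{1,1},\dots,u_{L,1}\}$.

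So Lemma 9 applies to all three problems.

*Item 2.* Let $L=\Theta(\sqrt n)$ be a power of two, and keep the rows and the set $T$. Add two complete binary trees whose leaves are the row states, ordered by column. One tree is directed towards its root $z$, and the other is directed away from its root $z'$.

Make $z$ the only random state. Its successors are $z'$ and a new absorbing state outside $T$. Every row state and tree node reaches $z$ in $O(\log n)$ edges, and $z$ reaches all of them in $O(\log n)$ edges. So the diameter is $O(\log n)$. Pad as before.

Place each tree node in the leftmost column among its leaves, and the absorbing state in column 1. In each tree, at most one edge per level crosses a given gap. Hence this is a column family.

A play that leaves its row reaches $z$, and then loses with positive probability. So $u_{p,1}$ is almost-sure winning exactly when $x_p=y_p=1$, and Lemma 9 applies. ∎

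**Remark 3.** For the out-degree and diameter in item 2, Corollary 1 solves graphs and Markov chains in $O(\log^4 n)$ steps. Combining choice with chance therefore causes an exponential increase in symbolic steps, and a single random state suffices.

## 7 Conclusion

The linear symbolic lower bounds for reachability, scc's and Büchi objectives rely on large out-degree. For constant out-degree, these problems can be solved in
$$\min\{O(D\log^3 n+\log^4 n),\ n^{2/3+o(1)}\}$$
steps. This is optimal up to polylogarithmic factors when $D\le\sqrt n$.

Several questions remain open. The optimal worst-case exponent lies between $1/2$ and $2/3$, and we have not determined it. We do not know whether randomness is needed. We also do not obtain a sublinear bound for arbitrary MDPs. These can evaluate monotone circuits, so such a bound, with little computation between the steps, would give a polynomial parallel speedup for circuit evaluation.

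Finally, our bounds concern symbolic steps and stored sets. They say nothing about the sizes of the BDDs, and we have not evaluated the algorithms experimentally.
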